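\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\def\Spec{{\rm Spec}}
\def\Proj{{\rm Proj}}
\def\Bl{{\rm Bl}}
\def\Fitt{{\rm Fitt}}
\def\Sym{{\rm Sym}}
\def\Hilb{{\rm Hilb}}
\def\Res{{\rm Res}}
\def\reg{{\rm reg}}
\def\sing{{\rm sing}}
\def\bfA{{\bf A}}
\def\bfG{{\bf G}}
\def\bfQ{{\bf Q}}
\def\bfX{{\bf X}}
\def\calF{{\mathcal F}}
\def\calG{{\mathcal G}}
\def\calI{{\mathcal I}}
\def\calJ{{\mathcal J}}
\def\calO{{\mathcal O}}
\def\calP{{\mathcal P}}

\newtheorem{theorsect}{Theorem}[section]
\newtheorem{propsect}[theorsect]{Proposition}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{question}[theor]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\begin{document}

\title[Desingularization compatible with products]{Desingularization of quasi-excellent schemes in
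characteristic zero compatible with products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin proved that quasi-excellent schemes of characteristic zero admit embedded resolution of singularities, and
later made this resolution functorial for regular morphisms. The standard resolution algorithms do not commute
with products, and Koll\'ar observed that no functorial strong resolution can. We construct an embedded
desingularization of noetherian quasi-excellent $\bfQ$-schemes which commutes both with regular morphisms and
with products. It gives the minimal resolution of a normal surface, and the Hilbert scheme for a symmetric power
of a smooth surface. We also show that three natural strengthenings of the theorem are false.
\end{abstract}

\keywords{Resolution of singularities, quasi-excellent schemes, functoriality, products}

\maketitle

\section{Introduction}

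By a {\it pair} $\bfX=(X,Z)$ we mean a reduced noetherian quasi-excellent $\bfQ$-scheme $X$ together with a family
$Z=(Z_i)_{i\in I}$ of nowhere dense closed subschemes, indexed by a finite totally ordered set. Let $\bfX_\reg$ be
the set of points at which $X$ is regular and the $Z_i$ containing the point are cut out by distinct members of a
regular system of parameters. Let $\bfX_\sing$ be its complement. A {\it desingularization} of $\bfX$ is a blow up
$Y\to X$ with center in $\bfX_\sing$ such that $Y$ is regular, each $Z_i\times_XY$ is a Cartier divisor, and the
union of these divisors has strict normal crossings support. Pairs can be multiplied: the family on
$X_1\times X_2$ consists of the pullbacks of the members of both families.

Hironaka \cite{Hir} resolved schemes of finite type over local quasi-excellent $\bfQ$-algebras. Temkin
\cite[Theorem 1.1]{T08} proved that a noetherian $\bfQ$-scheme is quasi-excellent if and only if the integral
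schemes of finite type over it admit semi-strict embedded resolution. Much of the later progress concerns the
operations with which a resolution can commute. For varieties, compatibility with smooth morphisms was known from
\cite{BM} and related works. Compatibility with all regular morphisms of quasi-excellent schemes was obtained in
\cite{T12} and \cite{T18}. Algorithms based on weighted blow ups \cite{ATW}, \cite{McQ} now also apply to
quasi-excellent schemes, see \cite{T25} and \cite{SNC}. For varieties they can be arranged to preserve the normal
crossings locus, at the cost of using stacks, see \cite{W26} and \cite{AT26}.

Products are missing from this list. If $Y_1\to X_1$ and $Y_2\to X_2$ desingularize two varieties, then
$Y_1\times Y_2$ is the obvious desingularization of $X_1\times X_2$, but the algorithms above do not return it in
general. Koll\'ar \cite[3.4.4]{Kol} explained why, using the square of a quadric cone. An \'etale local procedure
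cannot separate the two branches of the singular locus, so the product resolution would force an exceptional
divisor to intersect itself.

We show that this obstruction restricts only the shape of the exceptional divisor and of the centers. Embedded
desingularization itself can be made to commute with products and with all regular morphisms, in the full
generality of \cite{T08}.

Our result does not contain everything proved in \cite{T12} and \cite{T18}, because our desingularization is not
a succession of blow ups with regular centers. Proposition \ref{limits} shows that this loss is unavoidable. We
prove nothing in positive or mixed characteristic; see \cite{PS} for recent announcements about varieties in
characteristic $p$.

\subsection{Overview of the paper}

Here is our main result.

\begin{theorsect}\label{mainth}
One can assign to every pair $\bfX=(X,Z)$ a desingularization $\calF(\bfX)\to X$ so that the following hold.

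(i) If $g:X'\to X$ is a regular morphism and $X'$ is noetherian and quasi-excellent, then
$\calF(g^*\bfX)=\calF(\bfX)\times_XX'$.

(ii) If $\bfX_1$ and $\bfX_2$ are pairs over a field $k$ and $X_2$ is of finite type over $k$, then
$$\calF(\bfX_1\times_k\bfX_2)=\calF(\bfX_1)\times_k\calF(\bfX_2).$$

(iii) If $X$ is normal of dimension two, then $\calF(X,\emptyset)$ is its minimal resolution. If $S$ is a smooth
connected quasi-projective surface over an algebraically closed field of characteristic zero, then
$\calF(\Sym^nS,\emptyset)=\Hilb^nS$.
\end{theorsect}

The finiteness assumption in (ii) guarantees that the product is a pair. Theorem \ref{prodth} proves (ii) over a
general base, provided that the second factor is resolved simultaneously over that base. We recover
\cite[Theorem 1.1]{T08} in corollary \ref{semistrict}.

The only resolution theorem we use, apart from the theory of surfaces, is the functorial theorem of \cite{T18}.
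The construction follows the induction on codimension of \cite[2.3.4]{T08} and \cite{T12}, but the induction step
is different. We equip each desingularization with an effective $\bfQ$-divisor $D$ such that $-D$ is relatively
ample; compare \cite{KW}. Suppose that such a polarized desingularization has been chosen over the punctured
spectrum of a point $x$. By the argument of Matsusaka and Mumford \cite{MM}, it has at most one extension which
creates no divisor over $x$. If this {\it small extension} exists, we take it. Otherwise we build an extension
from \cite{T18}.

The resulting desingularization can be recognized from its behavior at finitely many points, namely the images of
the generic points of $D$. In a product, each of these points is a generic point in one of the two factors. There
the product formula is a case of functoriality. In particular, the construction never has to decide whether a
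singularity is a product.

In \S\ref{polch} we introduce polarized desingularizations and the two ways of extending them over a point. In
\S\ref{functch} we construct $\calF$ and prove the recognition criterion and functoriality. Products and theorem
\ref{mainth} are treated in \S\ref{mainch}. The appendix contains the counterexamples.

\subsection{Terminology and notation}

We write $|D|$ for the support of a divisor or a closed subscheme, and $X_x$ for $\Spec(\calO_{X,x})$. A subscript
$x$ denotes base change to $X_x$. If $X$ is local, then $X^\circ$ is the complement of its closed point, and a
superscript $\circ$ marks objects over $X^\circ$. Empty members of the family $Z$ may be added or discarded
freely. For $g:X'\to X$ we set $g^*\bfX=(X',(Z_i\times_XX'))$. The index set of a product of pairs is
$I_1\sqcup I_2$, with any total order extending the two given ones.

An $X$-isomorphism between reduced proper birational $X$-schemes is unique if it exists, so we write it as an
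equality. Such an equality can be checked over the schemes $X_x$.

\section{Polarized desingularizations}\label{polch}

This section sets up the objects carried through the induction. Its outcome is a canonical way of extending a
polarized desingularization from a punctured local scheme over the closed point.

\subsection{Pairs and polarizations}

\begin{lem}\label{reglem}
The set $\bfX_\reg$ is open and dense. If $g:X'\to X$ is flat and $g^*\bfX$ is a pair, then
$(g^*\bfX)_\reg\subset g^{-1}(\bfX_\reg)$, with equality if $g$ is regular.
\end{lem}
\begin{proof}
For $J\subset I$ let $Z_J$ be the scheme-theoretic intersection of the $Z_i$ with $i\in J$, where
$Z_\emptyset=X$. A point lies in $\bfX_\reg$ if and only if each $Z_J$ containing it is regular of codimension
$|J|$ there. This condition holds at the generic points of $X$, and it is open by quasi-excellence. Flat morphisms
preserve these codimensions. Regularity descends along flat morphisms and ascends along regular ones, see
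\cite[23.7]{Mat}.
\end{proof}

\begin{defin}\label{poldef}
A {\em polarized desingularization} $(Y,D)$ of $\bfX$ consists of a proper morphism $f:Y\to X$ with $Y$ regular,
and an effective $\bfQ$-divisor $D$ on $Y$, subject to the following conditions.

(P1) The morphism $f$ is an isomorphism over $\bfX_\reg$, and $|D|=f^{-1}(\bfX_\sing)$.

(P2) The divisor $-D$ is $f$-ample.

(P3) Each $Z_i\times_XY$ is a Cartier divisor.

(P4) Give each prime component $E$ of $\sum_i Z_i\times_XY$ the {\em label} $(i,a)$, where $i$ is the least index
with $E\subset Z_i\times_XY$ and $a$ is the coefficient of $E$ in $D$. Let $E_\ell$ be the reduced union of the
components with label $\ell$, and order the labels lexicographically. Then $(Y,(E_\ell))_\reg=Y$.

The images in $X$ of the generic points of $|D|$ are called the {\em Rees points} of $(Y,D)$.
\end{defin}

Condition (P4) says that the total transform of $Z$ has strict normal crossings support and that distinct
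components with the same label are disjoint. Unlike strict normal crossings alone, it descends along \'etale
covers.

\begin{lem}\label{bclem}
Let $g:X'\to X$ be a regular morphism with $X'$ noetherian and quasi-excellent. Let $Y$ be a regular proper
$X$-scheme with an effective $\bfQ$-divisor $D$, and let $(Y',D')$ be its pullback to $X'$.

(i) If $(Y,D)$ is a polarized desingularization of $\bfX$, then $(Y',D')$ is one of $g^*\bfX$. Each Rees point of
$(Y',D')$ is a generic point of a fiber of $g$.

(ii) If $g$ is surjective and $(Y',D')$ is a polarized desingularization, then so is $(Y,D)$.
\end{lem}
\begin{proof}
The morphism $Y'\to Y$ is regular. So the pullback of a prime divisor $E$ is reduced, and each of its components
dominates $E$. Hence coefficients and labels are preserved. By lemma \ref{reglem}, each of (P1)--(P4) ascends, and
each descends when $g$ is faithfully flat.

Let $\eta$ be the generic point of $E$ and $x\in X$ its image. A generic point of $E\times_XX'$ is a generic point
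of $g^{-1}(x)\otimes_{k(x)}k(\eta)$. This scheme is flat over $g^{-1}(x)$, which proves the claim about Rees
points.
\end{proof}

Let $(Y,D)$ be a polarized desingularization. If $m>0$ and $mD$ is integral, let $\calJ_m$ be the ideal
$\calO_X\cap f_*\calO_Y(-mD)$. We call $m$ {\em good} if $\calJ_m\calO_Y=\calO_Y(-mD)$ and $Y=\Bl_{\calJ_m}(X)$.
The ideals $\calJ_m$ commute with regular base change, and a surjective regular base change does not alter the set
of good integers.

\begin{lem}\label{blowlem}
Good integers exist. In particular, $Y\to X$ is a desingularization of $\bfX$.
\end{lem}
\begin{proof}
Let $\calI$ be the reduced ideal of $\bfX_\sing$. Some power $\calI^c$ kills $f_*\calO_Y/\calO_X$. The module
$\bigoplus_kf_*(\calI^k\calO_Y)$ is finite over $\bigoplus_k\calI^k$ by \cite[III, 3.3.2]{EGA}. So
$f_*(\calI^k\calO_Y)\subset\calI^cf_*\calO_Y\subset\calO_X$ for some $k$. By (P1), $\calO_Y(-mD)$ lies in
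$\calI^k\calO_Y$ for large $m$, and then $\calJ_m=f_*\calO_Y(-mD)$.

If, in addition, $-mD$ is $f$-very ample, then $\calJ_m$ generates $\calO_Y(-mD)$ and $Y\to\Bl_{\calJ_m}(X)$ is a
closed immersion. It is birational and its target is reduced, so it is an isomorphism. Finally,
$V(\calJ_m)=f(|D|)=\bfX_\sing$ as sets.
\end{proof}

\begin{lem}\label{spreadlem}
A polarized desingularization of $\bfX_x$ extends to a polarized desingularization of a neighborhood of $x$ all of
whose Rees points lie in $X_x$.
\end{lem}
\begin{proof}
Choose a good $m$ and extend $\calJ_m$ to an ideal $\calJ$ on a neighborhood $U$ of $x$. Shrink $U$ so that
$V(\calJ)=U\cap\bfX_\sing$, and set $Y=\Bl_\calJ(U)$. Let $mD$ be the divisor of $\calJ\calO_Y$.

A closed subset of $Y$ which misses the fiber over $x$ can be removed by shrinking $U$. We remove in this way the
singular locus of $Y$ and the locus where some $Z_i\times_XY$ is not Cartier. Next we remove the components of $D$
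and of the $Z_i\times_XY$ which miss the fiber. The generic points of the remaining components lie over $X_x$, so
these components keep their labels. It remains to remove $(Y,(E_\ell))_\sing$, which is closed by lemma
\ref{reglem}.
\end{proof}

\subsection{Small extensions}\label{smallsec}

Until the end of \S\ref{polch}, the scheme $X$ is local, its closed point $x$ lies in $\bfX_\sing$, and
$(Y^\circ,D^\circ)$ is a polarized desingularization of $\bfX^\circ$. An {\em extension} of $(Y^\circ,D^\circ)$ is
a polarized desingularization of $\bfX$ which restricts to it. The extension is {\em small} if $x$ is not one of
its Rees points.

A {\em local cover} of $X$ is a regular local morphism $g:X'\to X$ of noetherian quasi-excellent local schemes
such that $g^{-1}(x)$ is a single point $x'$. In this case $g$ is faithfully flat,
$X'^\circ=g^{-1}(X^\circ)$ and $m_x\calO_{X'}=m_{x'}$.

\begin{prop}\label{smallprop}
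There is at most one small extension of $(Y^\circ,D^\circ)$. If $g$ is a local cover, then $(Y^\circ,D^\circ)$ has
a small extension if and only if its pullback to $X'^\circ$ has one, and the second extension is then the pullback
of the first.
\end{prop}
\begin{proof}
Fix $m>0$ with $mD^\circ$ integral, and consider the graded $\calO_{X,x}$-algebra
$$R=\bigoplus_{k\ge0}H^0\bigl(Y^\circ,\calO(-kmD^\circ)\bigr).$$
Let $(Y,D)$ be a small extension. The fiber over $x$ lies in $|D|$ by (P1) and contains no generic point of $|D|$.
So it has codimension at least two in the regular scheme $Y$. Thus $D$ is the closure of $D^\circ$, and
$R=\bigoplus_kH^0(Y,\calO(-kmD))$. By (P2), $R$ is finitely generated and $Y=\Proj(R)$. This proves uniqueness.

The pullback of a small extension is an extension by lemma \ref{bclem}(i). It is small because each component of
the pullback of $D$ dominates a component of $D$.

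Conversely, let $(Y',D')$ be a small extension over $X'$. By flat base change, the algebra attached to $X'$ is
$R\otimes_{\calO_{X,x}}\calO_{X',x'}$. It is finitely generated, so $R$ is too, by faithful flatness. Set
$Y=\Proj(R)$. Then $Y\times_XX'=Y'$, so $Y$ is regular and proper over $X$. Its restriction to $X^\circ$ is
$Y^\circ$, since $-D^\circ$ is relatively ample. Let $D$ be the closure of $D^\circ$. Closures commute with flat
base change, so $D$ pulls back to $D'$. By lemma \ref{bclem}(ii), $(Y,D)$ is an extension, and it is small by
construction.
\end{proof}

\subsection{Standard extensions}\label{standsec}

Small extensions need not exist. To construct some extension in general, we use the following case of
\cite[Theorem 1.1.6]{T18}.

\begin{theor}[Temkin]\label{temth}
To each pair $(W,B)$ in which the members of $B$ are Cartier divisors one can assign a sequence of blow ups
$W'\to\dots\to W$, with centers lying over $(W,B)_\sing$, such that $(W',B')_\reg=W'$ for the complete transform
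$B'$ of $B$. The sequence commutes with regular base change, up to omitting empty blow ups.
\end{theor}

We recall what is needed about the complete transform. It is an ordered family of Cartier divisors, with one
member for each member of $B$ and one for each blow up. The member attached to $B_i$ agrees with $B_i$ away from
the exceptional divisors. The union of all members contains the preimage of each $B_i$. The construction commutes
with regular base change.

\begin{prop}\label{standprop}
To each local pair $\bfX$ and each $(Y^\circ,D^\circ)$ as above one can assign an extension, called the {\em
standard} one, compatibly with local covers. If $X$ is normal of dimension two and $Z$ is empty, then its
underlying scheme is the minimal resolution.
\end{prop}
\begin{proof}
The last case is treated separately in Step 4. Whether it occurs is not affected by local covers. We exclude it in
Steps 1--3.

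Step 1. {\sl Construction of $Y$.} Let $m$ be the least good integer for $(Y^\circ,D^\circ)$. Let
$\calJ\subset\calO_X$ be the ideal of the schematic closure of $V(\calJ_m)$. Set $W_0=\Bl_\calJ(X)$, and let $W_1$
be the blow up of $m_x\calO_{W_0}$. Both schemes restrict to $Y^\circ$ over $X^\circ$.

Let $\calI$ run through the ideals on $W_1$ of the subschemes $Z_i\times_XW_1$ and of the closures $\overline
E_\ell$ of the divisors $E^\circ_\ell$ from (P4). These ideals are invertible over $X^\circ$, so the Fitting
ideals $\Fitt_1(\calI)$ are trivial there. Let $W_2$ be the blow up of the product of these Fitting ideals. By
\cite[5.4.3]{RG}, the pullback of each module $\calI$ to $W_2$ is invertible modulo torsion. Equivalently,
$\calI\calO_{W_2}$ is invertible.

Let $B$ consist of the pullbacks to $W_2$ of the $\overline E_\ell$, in the order of their labels, followed by the
pullback of $x$. By (P4), $(W_2,B)_\sing$ lies over $x$. Theorem \ref{temth} provides blow ups
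$Y=W_s\to\dots\to W_2$ with centers over $x$, such that $(Y,B')_\reg=Y$.

Step 2. {\sl Construction of $D$.} Let $mG_0$ be the divisor of $\calJ\calO_Y$. For $1\le k\le s$ let $G_k$ be the
pullback to $Y$ of the center of $W_k\to W_{k-1}$. For each member of $B'$, take the sum of its components lying
over $x$, and call these divisors $G_{s+1},\dots,G_t$. For $a\in\bfQ_{>0}^t$ set
$$D_a=G_0+a_1G_1+\dots+a_tG_t.$$
This divisor restricts to $D^\circ$. Condition (P1) holds because $|G_1|$ is the whole fiber over $x$, and (P3)
holds by the choice of $W_2$.

Choose $a_1,\dots,a_s$ successively, each small enough in terms of the previous ones. Then
$-(G_0+a_1G_1+\dots+a_sG_s)$ is ample over $X$. So (P2) holds for all sufficiently small $a_{s+1},\dots,a_t$.

We turn to (P4). A component of $Z_i\times_XY$ either lies over $x$ or is the closure of a component of some
$E^\circ_\ell$. In both cases it is a component of $B'$. So we only have to make sure that two distinct components
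$E,E'$ which meet have different labels. They belong to different members of $B'$, since each member is regular.
If neither lies over $x$, this already means that their labels differ. If $E$ lies over $x$, then it occurs in
exactly one $G_k$ with $k>s$, and $E'$ does not occur in this $G_k$. So their coefficients in $D_a$ differ unless
$(a_{s+1},\dots,a_t)$ lies on a certain hyperplane. Finitely many hyperplanes can be avoided, and therefore
$(Y,D_a)$ is an extension for some $a$.

Fix once and for all a well-ordering of each set $\bfQ_{>0}^t$. The standard extension is $(Y,D_a)$ for the first
$a$ for which this is an extension.

Step 3. {\sl Compatibility with a local cover.} The integer $m$ and the set of labels do not change. Schematic
closures, Fitting ideals and blow ups commute with flat base change, and $m_x$ generates $m_{x'}$. The sequence of
theorem \ref{temth} pulls back as well, and no center becomes empty because the cover is surjective. Thus $Y$ and
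all $G_k$ pull back to their analogs over $X'$. By lemma \ref{bclem}, the same tuples $a$ give extensions over $X$
and over $X'$. So the first such tuple is the same.

Step 4. {\sl Normal surfaces.} Here $Y^\circ=X^\circ$ and $D^\circ=0$. Let $Y$ be the minimal resolution, see
\cite[\S27]{Lip}. For an integral exceptional curve $C$, let $n(C)$ be the number of its geometric irreducible
components over $k(x)$. Intersection numbers and Euler characteristics are taken over $k(x)$. The intersection
matrix is negative definite by \cite[14.1]{Lip}. So there is a unique exceptional $\bfQ$-divisor $D$ with
$D\cdot C=-n(C)$ for all $C$. All its coefficients are positive, and $-D$ is ample. Hence $(Y,D)$ is an extension.

Under a local cover, $C$ splits into reduced curves $C'_j$. The geometric components of $C$ are conjugate, so
$D'\cdot C'_j=-n(C'_j)$. Similarly, consider the additive function $K\cdot C=-C^2-2\chi(\calO_C)$ on effective
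exceptional divisors. It commutes with the base change, and $K\cdot C'_j=\frac{n(C'_j)}{n(C)}K\cdot C$. A
resolution is minimal exactly when $K\cdot C\ge0$ for all $C$. So both $Y$ and $D$ pull back to their analogs over
$X'$.
\end{proof}

\section{The desingularization functor}\label{functch}

We now attach a polarized desingularization $\calP(\bfX)$ to every pair. The scheme $\calF(\bfX)$ is obtained from
it by forgetting the divisor.

\subsection{Construction and recognition}

\begin{theor}\label{constrth}
There is a unique assignment $\bfX\mapsto\calP(\bfX)$ of polarized desingularizations to pairs with the following
two properties.

(a) For every $x\in X$ one has $\calP(\bfX)_x=\calP(\bfX_x)$.

(b) If $X$ is local and its closed point lies in $\bfX_\sing$, then $\calP(\bfX)$ is the small extension of its
restriction to $X^\circ$ if that extension exists, and the standard extension otherwise.

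\noindent Moreover, the following recognition criterion holds.

(c) If $(Y,D)$ is a polarized desingularization of $\bfX$ such that $(Y,D)_x=\calP(\bfX_x)$ for each Rees point
$x$ of $(Y,D)$, then $(Y,D)=\calP(\bfX)$.
\end{theor}
\begin{proof}
Let $n$ be a natural number or infinity. Assume that $\calP$ has been defined on local pairs of dimension less
than $n$, and satisfies (a) and (b) there. In Steps 1 and 2, let $\bfX$ be a pair whose local rings have dimension
less than $n$.

Step 1. {\sl If $(Y,D)$ is as in (c), then $(Y,D)_x=\calP(\bfX_x)$ for all $x\in X$.} We use induction on
$\dim\calO_{X,x}$. If $x\in\bfX_\reg$, then both sides equal $(X_x,0)$. If $x$ is a Rees point, the equality is
assumed. In the remaining case, the induction hypothesis and (a) show that the two sides agree over every local
scheme of $X_x^\circ$, hence over $X_x^\circ$. Since $x$ is not a Rees point, $(Y,D)_x$ is a small extension of
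this common restriction. By (b) and proposition \ref{smallprop}, it equals $\calP(\bfX_x)$.

Step 2. {\sl The $\calP(\bfX_x)$ are the localizations of a polarized desingularization of $\bfX$.} Fix $x$, and
extend $\calP(\bfX_x)$ to a neighborhood $U$ by lemma \ref{spreadlem}. The Rees points $y$ of this extension lie
in $X_x$, so it restricts to $\calP(\bfX_y)$ at these points by (a). By Step 1 it does so at every $y\in U$. Hence
the extensions obtained from different points $x$ agree on overlaps, and they glue. Conditions (P1)--(P4) are
local on $X$, so the result is a polarized desingularization.

Step 3. {\sl The induction.} Suppose that $n$ is finite, and let $\bfX$ be local of dimension $n$. If its closed
point lies in $\bfX_\reg$, which is always so for $n=0$, we must set $\calP(\bfX)=(X,0)$. Otherwise Step 2 gives a
polarized desingularization of $\bfX^\circ$, and we extend it as prescribed by (b). Properties (a) and (b) then
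hold in dimension $n$, and they leave no other choice.

This defines $\calP$ on all local pairs. Steps 1 and 2 with $n=\infty$ define it on all pairs and prove (c).
\end{proof}

\subsection{Regular morphisms}

\begin{theor}\label{functh}
If $g:X'\to X$ is regular and $X'$ is noetherian and quasi-excellent, then $\calP(g^*\bfX)$ is the pullback of
$\calP(\bfX)$.
\end{theor}
\begin{proof}
Set $\bfX'=g^*\bfX$. The pullback $(Y',D')$ of $\calP(\bfX)$ is a polarized desingularization by lemma
\ref{bclem}. We show that $(Y',D')_{x'}=\calP(\bfX'_{x'})$ by induction on $\dim\calO_{X',x'}$. We may assume that
$x'\in\bfX'_\sing$, and that the two sides agree over the punctured spectrum of $x'$.

If $x'$ is not a Rees point of $(Y',D')$, then $(Y',D')_{x'}$ is a small extension, and theorem
\ref{constrth}(b) applies. If it is a Rees point, then $X'_{x'}\to X_{g(x')}$ is a local cover by lemma
\ref{bclem}(i). By proposition \ref{smallprop}, the same alternative of theorem \ref{constrth}(b) occurs at $x'$
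and at $g(x')$. In either alternative the extension commutes with local covers, by propositions \ref{smallprop}
and \ref{standprop}.
\end{proof}

\section{Products and main results}\label{mainch}

\subsection{Products over a base}

Let $S$ be a noetherian scheme and let $\bfX$ be a pair with $X$ flat and of finite type over $S$. Write
$\calP(\bfX)=(Y,D)$. We say that $\calP(\bfX)$ is {\em simultaneous over $S$} if $Y$ and all intersections of the
divisors $E_\ell$ are smooth over $S$, and $|D|$ contains no irreducible component of a fiber of $Y\to S$. This is
automatic when $S$ is the spectrum of a field, since the characteristic is zero.

\begin{theor}\label{prodth}
Let $\bfX_1$ and $\bfX_2$ be pairs with $X_1$ and $X_2$ flat over $S$. Assume that $X_2$ is of finite type over
$S$ and that $\calP(\bfX_2)$ is simultaneous over $S$. Write $\calP(\bfX_j)=(Y_j,D_j)$. Then
$\bfX=\bfX_1\times_S\bfX_2$ is a pair, and
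$$\calP(\bfX)=\bigl(Y_1\times_SY_2,\ q_1^*D_1+q_2^*D_2\bigr),$$
where $q_j:Y_1\times_SY_2\to Y_j$ are the projections.
\end{theor}
\begin{proof}
Denote the right hand side by $(Y,D)$.

Step 1. {\sl $\bfX$ is a pair.} The scheme $X$ is of finite type over $X_1$, so it is noetherian and
quasi-excellent. Let $\xi$ be a generic point of $X_1$ and $s\in S$ its image. The ring $\calO_{S,s}$ is a field,
because $k(\xi)$ is faithfully flat over it. Field extensions in characteristic zero are regular, so the morphism
\begin{equation}\label{generic}
\Spec(k(\xi))\times_SX_2\to X_2
\end{equation}
is regular. In particular, its source is reduced. Since $X\to X_1$ is flat, every associated point of $X$ lies
over some such $\xi$. Hence $X$ is reduced. Both projections are flat, so the members of the family on $X$ are
nowhere dense.

Step 2. {\sl $(Y,D)$ is a polarized desingularization of $\bfX$.} The morphism $q_1$ is smooth and $q_2$ is flat.
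So $Y$ is regular, and (P3) holds. The divisor $-D$ is an exterior sum of relatively ample divisors, so (P2)
holds.

Let $H_j$ be the reduced divisor on $Y_j$ which is the union of $|D_j|$ and of the labelled divisors of (P4). By
our assumptions $H_2$ contains no component of a fiber of $Y_2\to S$. It is therefore flat over $S$. Consequently
the generic points of $q_2^*H_2$ lie over generic points of $Y_1$, whereas those of $q_1^*H_1$ do not. So these
two divisors have no common component. The divisor $q_1^*H_1$ is reduced because $q_1$ is smooth. The divisor
$q_2^*H_2$ is reduced because, by (\ref{generic}), $q_2$ is regular at its generic points.

It follows that the labelled divisors on $Y$ are exactly the pullbacks of those on $Y_1$ and $Y_2$. An
intersection of some of them has the form $V_1\times_SV_2$, where $V_j$ is such an intersection on $Y_j$. Since
$V_1$ is regular and $V_2$ is smooth over $S$, this scheme is regular of the expected codimension. This proves
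(P4).

Over the open set $\bfX_{1,\reg}\times_S\bfX_{2,\reg}$ the morphism $Y\to X$ is an isomorphism, and the labelled
divisors are the members of $Z$. So this open set lies in $\bfX_\reg$. The opposite inclusion follows from lemma
\ref{reglem}, applied to the two flat projections. This proves (P1).

Step 3. {\sl Comparison at the Rees points.} Let $\eta$ be a generic point of $|D|$ and $x\in X$ its image. By
theorem \ref{constrth}(c), it suffices to show that $(Y,D)_x=\calP(\bfX_x)$.

Suppose that $\eta$ is a generic point of $|q_1^*D_1|$. Then $q_2(\eta)$ is a generic point of a fiber of
$Y_2\to S$, so it lies in $U_2=Y_2\setminus H_2$. We can identify $U_2$ with an open subscheme of $X_2$. It is
smooth over $S$ and disjoint from the family on $X_2$. Over the neighborhood $X_1\times_SU_2$ of $x$, the pair
$\bfX$ and the desingularization $(Y,D)$ are the pullbacks of $\bfX_1$ and $\calP(\bfX_1)$ under a smooth
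morphism. So theorem \ref{functh} applies.

Suppose that $\eta$ is a generic point of $|q_2^*D_2|$. Then $x$ lies over a generic point $\xi$ of $X_1$. Over
the localization $\Spec(k(\xi))\times_SX_2$ of $X$, the pair $\bfX$ and the desingularization $(Y,D)$ are the
pullbacks of $\bfX_2$ and $\calP(\bfX_2)$ under the regular morphism (\ref{generic}). So theorem \ref{functh}
applies again.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of theorem \ref{mainth}]
Let $\calF(\bfX)$ be the scheme underlying $\calP(\bfX)$. It is a desingularization by lemma \ref{blowlem}. Parts
(i) and (ii) follow from theorems \ref{functh} and \ref{prodth}.

At a singular point of a normal surface there is no small extension, because $D^\circ=0$ while (P1) requires
$D\ne0$. So the standard extension is used, and it is the minimal resolution.

Finally, let $X=\Sym^nS$ with $n\ge2$. We use the following standard facts about the Hilbert--Chow morphism
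$\Hilb^nS\to X$, see \cite{Fog}. It is a resolution and an isomorphism over the regular locus. The preimage of the
singular locus is an irreducible divisor $E$, and $-E$ is relatively ample. At the generic point $x$ of the
singular locus, $X_x$ is a two-dimensional ordinary double point, and the morphism is its minimal resolution. Thus
$(\Hilb^nS,cE)$ is a polarized desingularization for every rational $c>0$, and its only Rees point is $x$. For one
value of $c$ it restricts to $\calP(X_x,\emptyset)$. We conclude by theorem \ref{constrth}(c).
\end{proof}

Next we deduce the semi-strict form of embedded resolution. Together with Grothendieck's converse
\cite[IV, 7.9.5]{EGA}, it gives \cite[Theorem 1.1]{T08}. Recall that a divisor on a regular scheme is {\em
strictly monomial} if its support has strict normal crossings.

\begin{cor}\label{semistrict}
Let $X$ be a reduced noetherian quasi-excellent $\bfQ$-scheme and $V$ a nowhere dense closed subscheme. Let $U$ be
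the open set where $X$ is regular and $V$ is a strictly monomial divisor. Then there is a family $Z$ such that
$Y=\calF(X,Z)$ is a blow up of $X$ with center disjoint from $U$, and $V\times_XY$ is a strictly monomial divisor.
\end{cor}
\begin{proof}
Let $Z$ consist of the closures of the irreducible components of $|V|\cap U$, the reduced subscheme
$X\setminus U$, and the subscheme defined by $\Fitt_1(\calI_V)$. The last one is disjoint from $U$, so
$U\subset(X,Z)_\reg$. The Fitting ideal becomes invertible on $Y$. Hence so does $\calI_V$, as in the proof of
proposition \ref{standprop}. The support of $V\times_XY$ lies in the total transform of $Z$.
\end{proof}

Since $\calF$ commutes with \'etale morphisms, it also respects twisted products. Here is an example.

\begin{cor}
Let $k'/k$ be a finite extension of fields of characteristic zero, and let $X$ be a reduced quasi-projective
$k'$-scheme. Then $\calF(\Res_{k'/k}X,\emptyset)=\Res_{k'/k}\calF(X,\emptyset)$.
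\end{cor}
\begin{proof}
An equality of modifications can be checked after extending scalars to a Galois closure $L$ of $k'/k$. The Weil
restriction then becomes the product of the schemes $X\otimes_{k',\sigma}L$ over all $k$-embeddings
$\sigma:k'\to L$. It remains to apply theorem \ref{mainth}(i) and (ii).
\end{proof}

By proposition \ref{limits}(ii) and (iii) below, on schemes one cannot combine the product formula with normal
crossings of divisors that are not given as members of a family. The obstruction is the monodromy of two branches,
which can be removed by passing to stacks, as in \cite{W26} and \cite{AT26}. We have not been able to answer the
following question.

\begin{question}
Is there a desingularization of schemes with a closed subset by regular Deligne--Mumford stacks, which commutes
with regular morphisms and products, and makes the preimage of the union of the subset and the singular locus a
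normal crossings divisor?
\end{question}

The main ingredient that our method lacks here is an analog of proposition \ref{standprop}, that is, a canonical
way of extending a stack structure over the closed point.

\appendix

\section{Limits of the main theorem}

This appendix shows that three natural additions to theorem \ref{mainth} are impossible, already for varieties
over $\bfQ$. The example is a twisted form of the one in \cite[3.4.4]{Kol}. The monodromy argument is the familiar
one for the Whitney umbrella.

\begin{propsect}\label{limits}
Let $\calG$ assign to each reduced $\bfQ$-scheme $X$ of finite type a desingularization of $(X,\emptyset)$,
compatibly with smooth morphisms and products.

(i) For some singular $X$, the scheme $\calG(X)$ does not dominate the blow up of any non-empty closed subscheme
with regular reduction supported in $X_\sing$. In particular, $\calG$ is not given by successive blow ups of
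regular centers lying over the singular locus.

(ii) For some $X$, the preimage of $X_\sing$ in $\calG(X)$ is not a normal crossings divisor.

(iii) Consider such schemes $X$ with a nowhere dense closed subset $V$, and equip a product with the subset
$(V_1\times X_2)\cup(X_1\times V_2)$. There is no assignment of proper birational morphisms $Y\to X$, compatible
with smooth morphisms and products, such that $Y$ is regular and the preimage of $V$ is a normal crossings
divisor.
\end{propsect}
\begin{proof}
Let $Q\subset\bfA^3$ be the cone $ab=c^2$, with vertex $0$. Set $Q'=\calG(Q)$, and let $C\subset Q'$ be the reduced
preimage of $0$, which is a curve. Let $X$ be the quotient of $Q\times Q\times\bfA^1$ by the involution
$(u,v,\tau)\mapsto(v,u,-\tau)$. Set $t=\tau^2$, and let $X^*\subset X$ be the locus $t\ne0$. The map
$Q\times Q\times\bfG_m\to X^*$ is an \'etale double cover. So $\calG(X^*)$ is the quotient of
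$Q'\times Q'\times\bfG_m$ by the same involution.

(i) The singular locus $\Sigma$ of $X^*$ is the image of $0\times Q\times\bfG_m$, so it is irreducible. It is not
regular, because its preimage in the double cover has two components which meet. Every prime divisor of
$\calG(X^*)$ lying over $\Sigma$ dominates $\Sigma$. Hence a non-empty closed subscheme supported in $\Sigma$
whose ideal becomes invertible on $\calG(X^*)$ has support $\Sigma$. This proves (i) for $X^*$.

(ii) Choose a point $z\in C(k)$, where $k=\overline\bfQ$. The point $(z,z,\tau)$ descends to a morphism
$\Spec(k((t)))\to\calG(X^*)$. Its image in $X$ extends to $\Spec(k[[t]])$, since it is the image of $(0,0,\tau)$.
By properness we obtain a morphism $\gamma:\Spec(k[[t]])\to\calG(X)$.

Suppose that the preimage $E$ of $X_\sing$ has normal crossings. Then the normalization of $E$ is finite and
unramified over $\calG(X)$. Its pullback under $\gamma$ is therefore a disjoint union of closed subschemes of
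$\Spec(k[[t]])$. So the absolute Galois group of $k((t))$ acts trivially on the geometric generic fiber of this
pullback. But that fiber consists of the branches of $C\times Q'$ and of $Q'\times C$ at $(z,z)$. A Galois element
sending $\tau$ to $-\tau$ exchanges these two non-empty sets, which is a contradiction.

(iii) The morphism assigned to $(\bfA^1,\{0\})$ must be the identity. Replace both $(Q,0)$ and $(Q',C)$ by
$(\bfA^1,0)$ in the construction above, and let $V\subset X$ be the image of the divisor $uv=0$. The proof of (ii)
shows that the preimage of $V$ cannot have normal crossings.
\end{proof}

\begin{thebibliography}{AT26}

\bibitem[AT26]{AT26} D. Abramovich, M. Temkin, {\it Partial desingularization up to normal-crossings in
characteristic 0 and 2}, arXiv:2602.15612.

\bibitem[ATW]{ATW} D. Abramovich, M. Temkin, J. W{\l}odarczyk, {\it Functorial embedded resolution via weighted
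blowings up}, Algebra Number Theory {\bf 18} (2024), 1557--1587.

\bibitem[BM]{BM} E. Bierstone, P. Milman, {\it Canonical desingularization in characteristic zero by blowing up
the maximum strata of a local invariant}, Invent. Math. {\bf 128} (1997), 207--302.

\bibitem[EGA]{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES
(1960--1967).

\bibitem[Fog]{Fog} J. Fogarty, {\it Algebraic families on an algebraic surface}, I and II, Amer. J. Math.
{\bf 90} (1968), 511--521, and {\bf 95} (1973), 660--687.

\bibitem[Hir]{Hir} H. Hironaka, {\it Resolution of singularities of an algebraic variety over a field of
characteristic zero}, Ann. of Math. {\bf 79} (1964), 109--326.

\bibitem[Kol]{Kol} J. Koll\'ar, {\it Lectures on resolution of singularities}, Ann. of Math. Studies {\bf 166},
Princeton University Press, 2007.

\bibitem[KW]{KW} J. Koll\'ar, J. Witaszek, {\it Resolution and alteration with ample exceptional divisor},
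arXiv:2102.03162.

\bibitem[Lip]{Lip} J. Lipman, {\it Rational singularities, with applications to algebraic surfaces and unique
factorization}, Publ. Math. IH\'ES {\bf 36} (1969), 195--279.

\bibitem[Mat]{Mat} H. Matsumura, {\it Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MM]{MM} T. Matsusaka, D. Mumford, {\it Two fundamental theorems on deformations of polarized varieties},
Amer. J. Math. {\bf 86} (1964), 668--684.

\bibitem[McQ]{McQ} M. McQuillan, {\it Very functorial, very fast, and very easy resolution of singularities},
Geom. Funct. Anal. {\bf 30} (2020), 858--909.

\bibitem[PS]{PS} A. Perry, S. Schreieder, {\it Resolution of singularities in large characteristic}, in: Report on
the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[RG]{RG} M. Raynaud, L. Gruson, {\it Crit\`eres de platitude et de projectivit\'e}, Invent. Math.
{\bf 13} (1971), 1--89.

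\bibitem[SNC]{SNC} {\it Functorial simple normal crossings resolution of quasi-excellent schemes in characteristic
zero}, arXiv:2612.45015.

\bibitem[T08]{T08} M. Temkin, {\it Desingularization of quasi-excellent schemes in characteristic zero}, Adv.
Math. {\bf 219} (2008), 488--522.

\bibitem[T12]{T12} M. Temkin, {\it Functorial desingularization of quasi-excellent schemes in characteristic zero:
the nonembedded case}, Duke Math. J. {\bf 161} (2012), 2207--2254.

\bibitem[T18]{T18} M. Temkin, {\it Functorial desingularization over $\bfQ$: boundaries and the embedded case},
Israel J. Math. {\bf 224} (2018), 455--504.

\bibitem[T25]{T25} M. Temkin, {\it Dream resolution and principalization II: excellent schemes},
arXiv:2507.11698.

\bibitem[W26]{W26} J. W{\l}odarczyk, {\it Resolution except for the normal-crossing locus and Galois actions},
arXiv:2602.14266.

\end{thebibliography}

\end{document}
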